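\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{\,#1\,}{#2}_q}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ob}{O_{\mathrm{bit}}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The Capacity of a Finite Field Matrix Channel up to a Vanishing Error}
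\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Additive-Multiplicative Matrix Channel (AMMC) of Silva, Kschischang and K\"otter is a model for random linear network coding with errors. It sends an $n\times m$ matrix $X$ over $\Fq$ to $A(X+W)$, where $A$ is a random invertible matrix and $W$ is a random matrix of rank $t$. Blackburn and Claridge found the limit of its capacity as $q\rightarrow\infty$ with $n$, $m$ and $t$ fixed. For fixed $q$, with $n$, $m$ and $t$ proportional to $\ell$, they found the capacity to within $O(\ell\log\ell)$.

We give an explicit formula for the capacity that holds for all parameters, with an error of $O((q+m-t)^{-1/2})$ bits and an absolute implied constant. So the additive error tends to zero whenever the capacity in bits tends to infinity. For fixed $q$ and linear growth we obtain every term down to the constant. The error in the earlier formula turns out to be of order $\ell$, of order $\log^2\ell$, or bounded, according as the limit of $(m+t)/2n$ is greater than, equal to or less than~$1$.
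\end{abstract}

\paragraph{Index terms:} Channel capacity; matrix channels; random network coding.

\section{Introduction}
\label{sec:introduction}

Let $q$ be a prime power, let $n$ and $m$ be positive integers, and let $0\leq t\leq\min\{n,m\}$. The \emph{additive-multiplicative matrix channel} (AMMC), due to Silva, Kschischang and K\"otter~\cite{SKK}, acts on $n\times m$ matrices over $\Fq$ by the rule
\[
Y=A(X+W).
\]
Here $A$ is uniform among the invertible $n\times n$ matrices, $W$ is uniform among the $n\times m$ matrices of rank $t$, and $A$, $W$ and the input $X$ are independent. We write $C$ for the capacity of this channel, with logarithms to the base $q$.

The channel arises in random linear network coding~\cite{Ho}. A source sends $n$ packets of length $m$, the rows of $X$. The network mixes them in a way unknown to both ends, and $t$ independent random error packets are added along the way. This contrasts with the worst-case errors studied by K\"otter and Kschischang~\cite{KK}. Montanari and Urbanke~\cite{MU} studied the same random errors for inputs carrying an identity matrix as a header. The related channels $Y=AX$, where $A$ may be singular, were analysed by Jafari Siavoshani, Mohajer, Fragouli and Diggavi~\cite{JMFD}, by Yang, Ho, Meng and Yang~\cite{YHMY}, and by N\'obrega, Silva and Uch\^oa-Filho~\cite{NSU}. The last of these papers shows that, for the channels it considers, an optimal input may be taken to be \emph{uniform given rank} (UGR). Blackburn and Claridge~\cite{BC19} proved the same for the AMMC, which makes it possible to compute $C$ numerically by optimising over distributions on ranks.

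How accurately is $C$ known in general? Silva et al.\ gave upper and lower bounds~\cite[Theorems~6 and~7]{SKK} which identify the leading term when $2n\leq m$. (A refinement of their upper bound, due to Claridge, is reported in~\cite[Section~1]{BC19}.) Blackburn and Claridge~\cite[Theorems~10 and~14]{BC} dealt with matrices of every shape. They showed that $C$ is approximately
\[
C_{\mathrm{lead}}=\begin{cases}(m-n)(n-t)&\text{if }m+t\geq 2n,\\
\lfloor (m-t)^2/4\rfloor&\text{if }m+t<2n,\end{cases}
\]
in two senses. First, $C\rightarrow C_{\mathrm{lead}}$ as $q\rightarrow\infty$ with $n,m,t$ fixed. Second, $C=C_{\mathrm{lead}}+O(\ell\log\ell)$ when $q$ is fixed and $n,m,t$ are proportional to $\ell$. To our knowledge these are the best asymptotic results available.

We determine $C$ up to a vanishing additive error, with no relation assumed between the parameters. Suppose that $0<t<\min\{n,m\}$. (The two extreme values of $t$ are easy; see the start of Section~\ref{sec:AMMC}.) Set $k^*=\min\{n,m-t\}$. In terms of Gaussian binomial coefficients, define probability distributions $\pi_k$ for $0\leq k\leq n$, and numbers $c_k$ for $0\leq k\leq k^*$, by
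\begin{equation}
\label{eqn:defs}
\pi_k(s)=q^{s(t-k+s)}\frac{\qbinom{t}{k-s}\qbinom{n-t}{s}}{\qbinom{n}{k}},
\qquad
c_k=\sum_{s=0}^k\pi_k(s)\log_q\frac{\qbinom{m}{t+s}}{q^{t(k-s)}\qbinom{k}{s}\qbinom{m-k}{t}}.
\end{equation}
Writing $H$ for entropy, define for $0\leq k<k^*$
\begin{equation}
\label{eqn:B}
\begin{split}
B_k=\max_{0\leq\theta\leq1}\big\{&H(\theta\pi_k+(1-\theta)\pi_{k+1})\\
&+\theta(c_k-H(\pi_k))+(1-\theta)(c_{k+1}-H(\pi_{k+1}))\big\}.
\end{split}
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that $C$ is within $O((q+m-t)^{-1/2})$ bits of
\[
\max_{0\leq k<k^*}B_k\quad\text{if }m+t\geq 2n,\qquad\qquad
\log_q\sum_{k=0}^{k^*}q^{c_k}\quad\text{if }m+t<2n.
\]
The implied constant is absolute. The capacity is bounded when $q$ and $m-t$ are bounded, so the error vanishes along every sequence of channels whose capacity in bits tends to infinity. We do not obtain an exact formula for fixed parameters, but the approximation can be close for small matrices. For $q=2$, $n=10$, $m=20$ and $t=2$, the capacity computed in~\cite{BC19} is $73.290$. Here $C_{\mathrm{lead}}=80$, while $\max_kB_k=B_7\approx73.29$.

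Now let $q$ be fixed, and let $n=\lfloor\nu\ell\rfloor$, $m=\lfloor\mu\ell\rfloor$ and $t=\lfloor\tau\ell\rfloor$ with $0<\tau<\min\{\nu,\mu\}$. Theorem~\ref{thm:fixed_q} shows that
\[
C=C_{\mathrm{lead}}-\begin{cases}
\gamma\ell+O(1)&\text{if }\mu+\tau>2\nu,\\
(1+o(1))(\log_q\ell)^2&\text{if }\mu+\tau=2\nu,\\
O(1)&\text{if }\mu+\tau<2\nu,
\end{cases}
\]
for an explicit $\gamma>0$. It also gives the remaining terms, with an error that is exponentially small in the first and third cases and $O(\ell^{-1/2})$ in the second. Corollary~\ref{cor:long} treats long packets, where $m$ alone grows.

The paper is organised as follows. Section~\ref{sec:overview} explains the argument informally, and Section~\ref{sec:preliminaries} collects facts about subspaces and entropy. Section~\ref{sec:k_ammc} estimates the capacity for inputs of a single rank. Section~\ref{sec:AMMC} proves the main theorem, and Section~\ref{sec:fixed_field} derives the expansions for a fixed field.

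\section{Overview}
\label{sec:overview}

This section is only a guide, and is not used in the proofs. Throughout the paper we write
\[
N=n-t\quad\text{and}\quad M=m-t,
\]
so the condition $m+t\geq2n$ reads $M\geq 2N$.

Following~\cite{BC}, we begin with inputs of a fixed rank $k$. Let $s$ be the dimension of the column space of $X$ modulo the column space of $W$. Its distribution is $\pi_k$, and we write $\sigma_k$ for its mean. For the ranks that matter, the row spaces of $X$ and $W$ almost always meet trivially. The row space of $Y$ then has dimension $t+s$, and shares $s$ dimensions with the row space of $X$. Each shared dimension is worth about $M-k$ symbols, so rank $k$ gives a rate of about
\[
F_k=(M-k)\sigma_k.
\]
The number $c_k$ is a more precise form of this rate. The argument in~\cite{BC} confines the shared dimension to an interval of length $O(\log\ell)$, which costs $O(\ell\log\ell)$ symbols. We keep its whole distribution instead.

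The sender can also put information into the choice of $k$, and the receiver sees this choice through the noisy channel $k\mapsto s$. Either this channel is almost noiseless near the best value of $k$, or the sequence $F_k$ is strongly concave there. When $M<2N$ the first alternative holds. The receiver can tell the useful ranks apart, and we obtain the formula $\log_q\sum_kq^{c_k}$ for a sum of channels. When $M\geq2N$ we show that two adjacent ranks suffice, which gives $\max_kB_k$. The main work is to make these statements uniform in all four parameters.

\section{Preliminaries}
\label{sec:preliminaries}

We write $\log$ for $\log_q$, and use this base for entropy and mutual information. Bold letters denote random objects, and $[a,b]$ denotes an interval of integers. Until the end of Section~\ref{sec:AMMC}, \emph{all implied constants are absolute}. We write $\Ob(x)$ for $O(x/\ln q)$, in other words for $O(x)$ bits. Note that $\log(1+x)=\Ob(x)$ for $x\geq0$, and that $q^{\Ob(1)}$ and $q^{O(1/q)}$ are bounded.

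Let $\phi_j=\prod_{i=1}^j(1-q^{-i})$ for $0\leq j\leq\infty$. It is well known (see~\cite[Lemma~4]{KK} and its proof) that $\phi_\infty>1/4$, and that the number of $b$-dimensional subspaces of $\Fq^a$ is
\[
\qbinom{a}{b}=q^{b(a-b)}\frac{\phi_a}{\phi_b\phi_{a-b}}\qquad(0\leq b\leq a).
\]
We have $\log\phi_j=\Ob(1/q)$ and $1-q^{-j}\leq\phi_\infty/\phi_j\leq1$. The first three lemmas below are standard.

\begin{lemma}
\label{lem:intersection}
Let $T\subseteq\Fq^d$ be a subspace of dimension $y$, and let $\bU$ be a uniformly chosen subspace of dimension $x$. Let $\ba=\dim(\bU\cap T)$, let $\be=d-x-y+\ba$ be the codimension of $\bU+T$, and let $h=|d-x-y|$.
\begin{itemize}
\item[(a)] Each possible value $a$ of $\ba$, with $e=d-x-y+a$, has probability
\[
P_{d,x,y}(a)=q^{(x-a)(y-a)}\frac{\qbinom{y}{a}\qbinom{d-y}{x-a}}{\qbinom{d}{x}}
=q^{-ae}\frac{\phi_x\phi_y\phi_{d-x}\phi_{d-y}}{\phi_d\phi_a\phi_e\phi_{x-a}\phi_{y-a}}.
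\]
In particular, $-\log P_{d,x,y}(a)=ae+\Ob(1/q)$.
\item[(b)] $\E[\min\{\ba,\be\}]=O(q^{-h-1})$ and $\E[\ba\be]=O((h+1)q^{-h-1})$.
\item[(c)] If $x+y\leq d$, then $\Prob(\ba=0)\geq\max\{1/4,1-q^{-h}\}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), choose the intersection with $T$, then the image in $\Fq^d/T$, and then one of $q^{(x-a)(y-a)}$ lifts. If $\min\{a,e\}=z$ then $ae=z(z+h)$, so this value of the minimum has probability $O(q^{-z(z+h)})$. Summing over $z\geq1$ gives (b). In (c), the probability is $\phi_{d-x}\phi_{d-y}/(\phi_d\phi_h)\geq\phi_\infty/\phi_h$.
\end{proof}

\begin{lemma}
\label{lem:entropy}
If $\bZ$ takes non-negative integer values and has mean at most $x$, then $H(\bZ)=\Ob(x\ln(2+1/x))$. In particular, if the mean is $O(q^{-y})$ with $y\geq1/2$, then $H(\bZ)=O(yq^{-y})$.
\end{lemma}
\begin{proof}
The entropy is at most that of the geometric distribution with mean $x$, which is $\log(1+x)+x\log(1+1/x)$.
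\end{proof}

The next lemma is the upper bound in Shannon's formula for a sum of channels.

\begin{lemma}
\label{lem:union}
Fix a finite channel $\bK\mapsto\bZ$ and a real number $f_k$ for each input $k$. For a set $J$ of inputs, let $\Phi(J)$ be the maximum of $I(\bK;\bZ)+\E[f_{\bK}]$ over all distributions of $\bK$ on $J$. Then
\[
q^{\Phi(J_1\cup J_2)}\leq q^{\Phi(J_1)}+q^{\Phi(J_2)}
\]
for disjoint non-empty sets $J_1$ and $J_2$. In particular, $q^{\Phi(J)}\leq\sum_{k\in J}q^{f_k}$.
\end{lemma}
\begin{proof}
Let $p_i=\Prob(\bK\in J_i)$. Conditioning on which set contains $\bK$ gives $I(\bK;\bZ)+\E[f_{\bK}]\leq\sum_ip_i(\Phi(J_i)-\log p_i)$. By Jensen's inequality this is at most $\log\sum_iq^{\Phi(J_i)}$.
\end{proof}

By Lemma~\ref{lem:intersection}, $\pi_k(s)=P_{n,k,t}(k-s)$. So $\pi_k$ is the distribution of $\dim(\bU+T)-t$, where $T\subseteq\Fq^n$ has dimension $t$ and $\bU$ is uniform of dimension~$k$. This variable is at most $\min\{k,N\}$, and by Lemma~\ref{lem:intersection}(b) its mean $\sigma_k$ satisfies
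\begin{equation}
\label{eqn:sigma}
0\leq\min\{k,N\}-\sigma_k=O(q^{-|k-N|-1}).
\end{equation}
We need to know how concave the sequence $\sigma_k$ is. The exchange of adjacent steps in the next proof is the $q$-exchangeability of Gnedin and Olshanski~\cite{GO}.

\begin{lemma}
\label{lem:sigma}
Let $0<t<n$, and put $\delta_k=\sigma_{k+1}-\sigma_k$ for $0\leq k<n$. Then $0\leq\delta_k\leq1$, and:
\begin{itemize}
\item[(a)] $\delta_k\geq1-q^{k-N}$ for $0\leq k\leq N$;
\item[(b)] $\delta_{k-1}-\delta_k\geq q^{-|k-N|}/16$ for $1\leq k<n$;
\item[(c)] $\delta_{k-1}-\delta_k\geq\frac12(1-q^{k-N})(1-\delta_k)$ for $1\leq k\leq N$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\bU_0\subset\bU_1\subset\cdots\subset\bU_n$ be a uniformly chosen complete flag in $\Fq^n$. Put $\bS_k=\dim(\bU_k+T)-t$ and $\bZ_k=\bS_{k+1}-\bS_k\in\{0,1\}$, so that $\delta_k=\E[\bZ_k]$. We obtain $\bU_{k+1}$ by adjoining a uniform vector outside $\bU_k$, and so
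\[
\Prob(\bZ_k=0\mid\bU_0,\ldots,\bU_k)=\frac{q^{t+\bS_k}-q^k}{q^n-q^k}.
\]
Suppose that $k\leq N$. This probability is at most $\omega=(q^{t+k}-q^k)/(q^n-q^k)$, with equality when $\bS_k=k$. Hence $1-\delta_k\leq\omega$. Also $\frac12q^{k-N}\leq\omega\leq q^{k-N}$, and (a) follows.

Now let $1\leq k\leq N$, and condition on a choice of $\bU_{k-1}$ and $\bU_{k+1}$ with $\bZ_{k-1}+\bZ_k=1$. The natural map $\bU_{k+1}/\bU_{k-1}\rightarrow\Fq^n/(\bU_{k-1}+T)$ has a kernel of dimension one. So exactly one of the $q+1$ equally likely choices for $\bU_k$ gives $(\bZ_{k-1},\bZ_k)=(0,1)$, and the others give $(1,0)$. Since $\bS_k=k$ forces $\bZ_{k-1}=1$,
\[
\delta_{k-1}-\delta_k=(1-1/q)\,\Prob(\bZ_{k-1}=1,\bZ_k=0)\geq\tfrac12\Prob(\bS_k=k)\,\omega.
\]
Lemma~\ref{lem:intersection}(c) now gives (c), and gives (b) when $k\leq N$.

Finally, let $\sigma'_k$ be defined as $\sigma_k$ is, but with $t$ and $N$ interchanged. Since $\dim(\bU_k^\perp+T^\perp)-N=t-k+\bS_k$, we have $\sigma'_{n-k}=t-k+\sigma_k$. So the second difference of $\sigma$ at $k$ equals that of $\sigma'$ at $n-k$. When $k\geq N$ we have $n-k\leq t$, and (b) follows from the case already proved.
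\end{proof}

\section{The $k$-AMMC}
\label{sec:k_ammc}

As in~\cite{BC}, the \emph{$k$-AMMC} is the AMMC with its inputs required to have rank~$k$. We write $C_k$ for its capacity. More generally, $C(J)$ denotes the capacity when the input rank must lie in a set $J$. This section estimates $C_k$ uniformly in all parameters. For an input $\bX$ and the corresponding output $\bY$, put
\[
\bK=\rk(\bX),\qquad\bR=\rk(\bY),\qquad\bD=\dim(\row(\bX)\cap\row(\bY)).
\]
The symmetry argument in the first lemma is taken from~\cite{BC19} and~\cite[Lemmas~5 and~6]{BC}.

\begin{lemma}
\label{lem:symmetry}
For a non-empty set $J$ of ranks,
\[
C(J)=\max\big\{I(\bK;\bR)+\E[C_{\bK}]\big\},
\]
where the maximum is over UGR inputs with $\bK\in J$. When $\bX$ is uniform of rank $k$,
\[
C_k=\E[-\log P_{m,k,\bR}(\bD)]-H(\bD|\bR).
\]
\end{lemma}
\begin{proof}
The transition probabilities are invariant under the maps $(X,Y)\mapsto(G_1XG_3,G_2YG_3)$, where the $G_i$ are invertible. Mutual information is concave in the input distribution, so averaging the input over these maps cannot decrease it. Hence UGR inputs suffice, both for $C(J)$ and for $C_k$.

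For a UGR input, the law of $(\bX,\bY)$ is invariant under these maps, and the orbit of $(\bX,\bY)$ is determined by $(\bK,\bR,\bD)$. So $\bY$ is uniform of rank $\bR$, given $(\bK,\bR,\bD)$. Therefore $I(\bK;\bY)=I(\bK;\bR)$, and the first formula follows from $I(\bX;\bY)=I(\bK;\bY)+I(\bX;\bY|\bK)$.

When $\bK=k$ we also obtain $H(\bD|\bY)=H(\bD|\bR)$. Given $\bY$ and $\bD$, the input is uniform on a set containing a proportion $P_{m,k,\bR}(\bD)$ of the matrices of rank $k$. The second formula follows, since $I(\bX;\bY)=H(\bX)-H(\bX|\bY,\bD)-H(\bD|\bY)$.
\end{proof}

Let $\bW$ be the error matrix, write $\col$ for column space, and put
\[
\bS=\dim(\col(\bX)+\col(\bW))-t,\qquad
\bb=\dim(\row(\bX)\cap\row(\bW)).
\]
Let $\be=M-\bK+\bb$, which is the codimension of $\row(\bX)+\row(\bW)$ in $\Fq^m$.

\begin{lemma}
\label{lem:dimensions}
Let the input be a fixed matrix $X$ of rank $k$.
\begin{itemize}
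\item[(a)] $\bS$ and $\bb$ are independent, with distributions $\pi_k$ and $P_{m,k,t}$ respectively.
\item[(b)] $\bR=t+\bD-\bb$ and $\bS\leq\bD\leq\bS+\bb$.
\item[(c)] $\min\{k+t,n,m\}-\bR$ is non-negative, and has mean at most $2/(q-1)$.
\end{itemize}
\end{lemma}
\begin{proof}
The row and column spaces of $\bW$ are uniform and independent, since each pair of $t$-dimensional spaces arises from $|\mathrm{GL}(t,q)|$ matrices. This gives~(a). For the other parts we may take $\bY=X+\bW$, as $A$ does not affect the row space.

Taking dimensions in $\row(X)+\row(\bY)=\row(X)+\row(\bW)$ shows that $\bR-\bD=t-\bb$. Consider the spaces of row vectors
\[
\Lambda_0=\{v\in\Fq^n:v\bW=0\}\subseteq\Lambda=\{v\in\Fq^n:v\bW\in\row(X)\}.
\]
They have dimensions $N$ and $N+\bb$, and $\Lambda\bY=\row(X)\cap\row(\bY)$. The vectors $v$ with $vX=v\bW=0$ form a space of dimension $N-\bS$, so $\Lambda_0\bY=\Lambda_0X$ has dimension $\bS$. This proves (b).

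The variable $\bZ$ in (c) is clearly non-negative. There are $q^{n-\bR}$ vectors $v$ with $v\bW=-vX$. For $v\neq0$, the vector $v\bW$ is zero with probability $(q^N-1)/(q^n-1)\leq q^{-t}$, and takes each non-zero value with probability at most $1/(q^m-1)$. Hence, as $k\leq m$,
\[
\E[q^{n-\bR}]\leq1+q^{n-k-t}+\frac{q^n-q^{n-k}}{q^m-1}\leq1+q^{n-k-t}+q^{n-m}.
\]
So $\E[q^{\bZ}]\leq3$, and (c) follows from $q^{\bZ}\geq1+(q-1)\bZ$.
\end{proof}

For $0\leq k\leq k^*$, put $F_k=(M-k)\sigma_k$. The definition~\eqref{eqn:defs} says that $c_k$ is the mean of $-\log P_{m,k,t+\bS}(\bS)$ when $\bS$ has distribution $\pi_k$. So Lemma~\ref{lem:intersection}(a) gives
\begin{equation}
\label{eqn:cF}
c_k=F_k+\sum_s\pi_k(s)\log\frac{\phi_m\phi_t\phi_s\phi_{M-k}\phi_{k-s}}{\phi_k\phi_{t+s}\phi_{m-k}\phi_{M-s}}=F_k+\Ob(1/q).
\end{equation}
Let $e_k$ be the mean of $\be$ given $\bK=k$. By Lemma~\ref{lem:intersection}(b),
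\begin{equation}
\label{eqn:e}
0\leq e_k-\max\{M-k,0\}=O(q^{-|M-k|-1}).
\end{equation}

\begin{theorem}
\label{thm:k_AMMC}
Let $M\geq1$. For $0\leq k\leq\min\{n,m\}$ we have $C_k=\sigma_ke_k+O(1/q)$. For $0\leq k\leq k^*$ we have
\[
C_k=c_k+O(Mq^{-(M-k+1)}).
\]
\end{theorem}
\begin{proof}
We use the second formula of Lemma~\ref{lem:symmetry}. Let $h=|M-k|$. The variables $\bb$ and $\min\{\bb,\be\}$ differ by a constant. So Lemmas~\ref{lem:dimensions}(b), \ref{lem:intersection}(b) and~\ref{lem:entropy} give
\[
H(\bD|\bR)=H(\bb|\bR)\leq H(\bb)=O((h+1)q^{-h-1}).
\]
The same bound holds for $\E[\bb\be]$, and this bound is $O(1/q)$.

The space $\row(\bX)+\row(\bY)$ has codimension $\be$, so
\[
-\log P_{m,k,\bR}(\bD)=\bD\be+\Ob(1/q).
\]
By Lemma~\ref{lem:dimensions} we have $0\leq\bD\be-\bS\be\leq\bb\be$ and $\E[\bS\be]=\sigma_ke_k$. The first statement follows.

Now let $k\leq k^*$. When $\bb=0$ we have $\bD=\bS$ and $\bR=t+\bS$, so $\log P_{m,k,\bR}(\bD)$ and $\log P_{m,k,t+\bS}(\bS)$ are equal. Otherwise they differ by at most
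\[
|\bD\be-\bS(M-k)|+O(1)\leq\bb\be+M\bb+O(1).
\]
Since $\Prob(\bb\geq1)\leq\E[\bb]=O(q^{-h-1})$ and $h\leq M$, the second statement follows.
\end{proof}

\section{The AMMC}
\label{sec:AMMC}

We now allow the rank of the input to vary. When $t=0$, the capacity is exactly $\log\sum_{k\leq n}\qbinom{m}{k}$, by~\cite[Corollary~2]{SKK}. When $t=\min\{n,m\}$, the data processing inequality gives
\[
0\leq C\leq nm-H(\bW)=\log(\phi_{|m-n|}/\phi_{\max\{n,m\}})=\Ob(q^{-M-1}).
\]
For the rest of the paper we assume that $0<t<\min\{n,m\}$, so $N$, $M$ and $k^*$ are positive.

Write $F^*=\max_{0\leq k\leq k^*}F_k$. For $0\leq k<k^*$ put
\begin{equation}
\label{eqn:Delta}
\Delta_k=F_{k+1}-F_k=(M-k-1)\delta_k-\sigma_k=(M-k)\delta_k-\sigma_{k+1}.
\end{equation}

\begin{lemma}
\label{lem:F}
The sequence $F_0,\ldots,F_{k^*}$ is concave. Indeed, for $1\leq k<k^*$,
\begin{equation}
\label{eqn:curvature}
\Delta_{k-1}-\Delta_k\geq\tfrac{1}{16}(M-k)q^{-|k-N|}+\delta_{k-1}.
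\end{equation}
Let $g\geq1/4$. If $\Delta_{k-1}\geq g$ then $\sum_{i<k}q^{c_i}=O(q^{F^*-g})$. If $-\Delta_k\geq g$ then $\sum_{i>k}q^{c_i}=O(q^{F^*-g})$.
\end{lemma}
\begin{proof}
By~\eqref{eqn:Delta}, $\Delta_{k-1}-\Delta_k=(M-k)(\delta_{k-1}-\delta_k)+\delta_{k-1}+\delta_k$. So~\eqref{eqn:curvature} follows from Lemma~\ref{lem:sigma}(b). If $\Delta_{k-1}\geq g$, concavity gives $F_{k-j}\leq F^*-jg$ for $1\leq j\leq k$. We now use~\eqref{eqn:cF} and sum a geometric series. The other sum is handled in the same way.
\end{proof}

For non-empty $J\subseteq[0,k^*]$ define
\[
V(J)=\max\big\{I(\bK;\bS)+\E[c_{\bK}]\big\}\quad\text{and}\quad\Sigma(J)=\log\sum_{k\in J}q^{c_k}.
\]
The maximum is over all distributions of $\bK$ on $J$, and $\bS$ has distribution $\pi_k$ given $\bK=k$. We write $V$ and $\Sigma$ when $J=[0,k^*]$. Note that $B_k=V(\{k,k+1\})$.

Suppose that $\Prob(\bK=k)=q^{c_k-\Sigma(J)}$ for $k\in J$. Then $H(\bK)+\E[c_{\bK}]=\Sigma(J)$, and $H(\bK|\bS)\leq H(\bK-\bS)$. Together with Lemma~\ref{lem:union}, this shows that
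\begin{equation}
\label{eqn:sandwich}
\Sigma(J)-H(\bK-\bS)\leq V\leq\Sigma.
\end{equation}

The next theorem replaces $C$ by $V$, at an exponentially small cost. Put
\[
\varepsilon=q^{-1/2-M/100}\quad\text{and}\quad L=\min\{n,\lceil3M/4\rceil\}\leq k^*.
\]

\begin{theorem}
\label{thm:reduction}
We have $C=V+\Ob(\varepsilon)$. Moreover, $\sum_{L<k\leq k^*}q^{c_k}=O(\varepsilon q^{F^*})$.
\end{theorem}
\begin{proof}
We first consider ranks $k\leq L$. For these, $M-k+1\geq\max\{1,M/4\}\geq y$, where $y=3/4+M/16$. So $C_k=c_k+O(Mq^{-y})$ by Theorem~\ref{thm:k_AMMC}. Suppose that $\bK\leq L$, and let $\bZ=t+\bS-\bR$. Lemma~\ref{lem:dimensions}(b) shows that $0\leq\bZ\leq\bb$, so $\bZ$ has mean $O(q^{-y})$. Given $\bZ$, each of $\bR$ and $\bS$ determines the other. Hence
\[
|I(\bK;\bR)-I(\bK;\bS)|\leq H(\bZ)=O(Mq^{-y}).
\]
As $Mq^{-y}=\Ob(\varepsilon)$, Lemma~\ref{lem:symmetry} gives
\begin{equation}
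\label{eqn:low}
C([0,L])=V([0,L])+\Ob(\varepsilon).
\end{equation}

To deal with larger ranks we use a cruder bound. The variable $\min\{\bK+t,n,m\}$ takes at most $M+1$ values. So $H(\bR)\leq\log(M+1)+O(1/q)$ for every input, by Lemmas~\ref{lem:dimensions}(c) and~\ref{lem:entropy}. Hence every set $J$ of ranks satisfies
\begin{equation}
\label{eqn:crude}
C(J)\leq\max_{k\in J}\sigma_ke_k+\log(M+1)+O(1/q).
\end{equation}
Also, by~\eqref{eqn:e},
\begin{equation}
\label{eqn:ke}
\sigma_ke_k\leq ke_k\leq k\max\{M-k,0\}+O(M/q).
\end{equation}
In particular $C$ is bounded when $q$ and $M$ are bounded, as are $V$ and the $c_k$. So we may assume that $q+M$ exceeds any given absolute constant.

If $M=1$ then $L=k^*=1$, and $C\leq\log2+O(1/q)$ by~\eqref{eqn:crude} and~\eqref{eqn:ke}. We have $V\geq\log2-O(1/q)$ by~\eqref{eqn:sigma}, \eqref{eqn:cF}, \eqref{eqn:sandwich} and Lemma~\ref{lem:entropy}. So $C\leq V+\Ob(\varepsilon)$, and~\eqref{eqn:low} gives the reverse inequality. If $L=n$, there are no ranks above $L$ and~\eqref{eqn:low} is the theorem. So suppose that $M\geq2$ and $L=\lceil3M/4\rceil$.

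Let $F'=\max_{k\leq L}F_k$. By Lemma~\ref{lem:sigma}(a), $F'\geq F_1\geq(M-1)(1-1/q)$. We claim that
\begin{equation}
\label{eqn:gap}
\sigma_ke_k\leq F'-\tfrac12-\tfrac{M}{50}\quad\text{for all }k>L.
\end{equation}
If $M\leq7$, then $q$ is large and $k\geq L+1\geq M$. So $\sigma_ke_k=O(1/q)$ by~\eqref{eqn:ke}, and the claim holds. Now let $M\geq8$, and put $k_0=\lceil M/2\rceil\leq L$. Since $\sigma$ is concave and $\sigma_0=0$, we have $\sigma_k/k\leq\sigma_{k_0}/k_0\leq F'/\lfloor M^2/4\rfloor$. Since $k\geq3M/4+1$, we have $k\max\{M-k,0\}\leq\frac34\lfloor M^2/4\rfloor$. So~\eqref{eqn:ke} gives
\[
\sigma_ke_k\leq\big(\tfrac34+O(1/(qM))\big)F'\leq\tfrac45F'.
\]
As $F'/5\geq(M-1)/10\geq1/2+M/50$, the claim holds here too.

Let $J$ be the set of ranks above $L$. By~\eqref{eqn:crude} and~\eqref{eqn:gap},
\[
q^{C(J)}=O(Mq^{F'-1/2-M/50})=O(\varepsilon q^{F'}).
\]
Since $F_k\leq\sigma_ke_k$, we see that $F'=F^*$ and that the same bound holds for $\sum_{L<k\leq k^*}q^{c_k}$. Both $C([0,L])$ and $V([0,L])$ are at least $F^*-\Ob(1)$. So Lemma~\ref{lem:union} gives $C=C([0,L])+\Ob(\varepsilon)$ and $V=V([0,L])+\Ob(\varepsilon)$. The theorem now follows from~\eqref{eqn:low}.
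\end{proof}

\begin{lemma}
\label{lem:sum}
If $M\leq2N+1$, then $C=\Sigma+\Ob(M^{-1}\ln^3(2M))$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:reduction} it suffices to estimate $V$. Since $\Sigma-\log(M+1)\leq V\leq\Sigma$, we may assume that $M$ is large. Take $J=[0,L]$ and $\bK$ as in~\eqref{eqn:sandwich}. Theorem~\ref{thm:reduction} shows that $\Sigma(J)=\Sigma-\Ob(\varepsilon)$, so it remains to bound $H(\bK-\bS)$.

Let $k=\lfloor M/2\rfloor-\lceil\log_2M\rceil$. Then $N-k\geq\log_2M$, so $k-\sigma_k=O(1/M)$ by~\eqref{eqn:sigma}. Hence $F^*\geq F_k\geq M^2/4-O(\ln^2M)$, and so
\[
\E[F_{\bK}]=\Sigma(J)-H(\bK)+O(1)\geq M^2/4-O(\ln^2M).
\]
On the other hand $M-\bK\geq M/5$, and therefore
\[
\frac M5\,\E[\bK-\bS]\leq\E[(M-\bK)(\bK-\sigma_{\bK})]\leq\frac{M^2}{4}-\E[F_{\bK}].
\]
Thus $\E[\bK-\bS]=O(M^{-1}\ln^2M)$, and Lemma~\ref{lem:entropy} completes the proof.
\end{proof}

The next lemma shows that when $M\geq2N$, three consecutive ranks cannot all be nearly optimal unless they are well above $N$. Put
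\[
Q=\max\{q,M\}\quad\text{and}\quad k_1=N+\lfloor0.9\log M\rfloor.
\]

\begin{lemma}
\label{lem:three}
Suppose that $M\geq2N$ and that $Q$ exceeds a suitable absolute constant. Let $1\leq k\leq k_1$ with $k<k^*$, and put $g_k=\max\{\Delta_{k-1},-\Delta_k\}$. Then $g_k\geq1/4$ and $q^{-g_k}\leq2Q^{-1/2}$.
\end{lemma}
\begin{proof}
Note that $2g_k\geq\Delta_{k-1}-\Delta_k$. If $q\geq M$, then $k\leq k_1=N$. So~\eqref{eqn:curvature} and Lemma~\ref{lem:sigma}(a) give $g_k\geq(1-1/q)/2$, which suffices.

Now let $q<M$, so $M=Q$ is large. It is enough to show that $g_k\geq\frac12\log M$. If $|k-N|\leq0.9\log M$ then $M-k\geq M/4$, and~\eqref{eqn:curvature} gives $g_k\geq M^{0.1}/128\geq\frac12\log_2M$.

Otherwise $k<N-0.9\log M$, so $q^{k-N}\leq M^{-0.9}\leq1/10$. Write $\rho_i=1-\delta_i$. Lemma~\ref{lem:sigma}(c) gives $\rho_{k-1}\leq0.55\rho_k$. Let $y=M-k-\sigma_k$, so that $y\geq M-2k\geq2(N-k)\geq1.8\log M$. By~\eqref{eqn:Delta},
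\[
\Delta_{k-1}\geq y-(M-k)\rho_{k-1}\quad\text{and}\quad-\Delta_k\geq(M-k)\rho_k-y.
\]
Adding $0.55$ times the second inequality to the first gives $1.55g_k\geq0.45y\geq0.81\log M$. Hence $g_k\geq\frac12\log M$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
Let $q$ be a prime power, and let $n$, $m$ and $t$ be integers with $0<t<\min\{n,m\}$. Let $k^*=\min\{n,m-t\}$, and define $c_k$ and $B_k$ by~\eqref{eqn:defs} and~\eqref{eqn:B}. The capacity of the AMMC, with logarithms to the base $q$, is
\[
\max_{0\leq k<k^*}B_k+O\left(\frac{1}{\sqrt{q+m-t}\,\ln q}\right)\qquad\text{when }m+t\geq2n,
\]
and is
\[
\log_q\sum_{k=0}^{k^*}q^{c_k}+O\left(\frac{1}{\sqrt{q+m-t}\,\ln q}\right)\qquad\text{when }m+t<2n.
\]
The implied constants do not depend on $q$, $n$, $m$ or $t$.
\end{theorem}
\begin{proof}
Write $B=\max_kB_k$. By Theorem~\ref{thm:reduction}, it suffices to show that $V$ is within $\Ob(Q^{-1/2})$ of $B$ in the first case, and of $\Sigma$ in the second. Since
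\[
\max_kc_k\leq B\leq V\leq\Sigma\leq\max_kc_k+\log(M+1),
\]
we may assume that $Q$ is large. Note also that $q^{F^*}=O(q^B)$, by~\eqref{eqn:cF}.

Suppose first that $M\geq2N$. Choose $\kappa\in[0,k^*-1]$ to maximise $F_\kappa+F_{\kappa+1}$. By concavity, $\Delta_{k-1}+\Delta_k$ is non-negative for $1\leq k\leq\kappa$ and non-positive for $\kappa<k<k^*$. So $g_k=\Delta_{k-1}$ in the first range, and $g_k=-\Delta_k$ in the second.

If $\kappa<k_1$, we apply Lemmas~\ref{lem:F} and~\ref{lem:three} at $k=\kappa$ and at $k=\kappa+1$ to obtain
\[
\sum_{i<\kappa}q^{c_i}+\sum_{i>\kappa+1}q^{c_i}=O(Q^{-1/2}q^{F^*}).
\]
(When $\kappa=0$ or $\kappa+1=k^*$, the corresponding sum is empty.) Lemma~\ref{lem:union} now gives $q^V\leq q^{B_\kappa}+O(Q^{-1/2}q^{F^*})$, and so $V\leq B+\Ob(Q^{-1/2})$.

If $\kappa\geq k_1$, the same lemmas at $k=k_1$ give $\sum_{i<k_1}q^{c_i}=O(Q^{-1/2}q^{F^*})$. Now
\[
q^{-(k_1-N)-1}\leq\min\{q^{-1},M^{-0.9}\}\leq Q^{-0.9}.
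\]
So~\eqref{eqn:sigma} shows that $\E[N-\bS]=O(Q^{-0.9})$ whenever $\bK\geq k_1$. By Lemma~\ref{lem:entropy}, $I(\bK;\bS)\leq H(N-\bS)=\Ob(Q^{-1/2})$ for such $\bK$. Hence $V([k_1,k^*])\leq\max_kc_k+\Ob(Q^{-1/2})$. Again Lemma~\ref{lem:union} gives $V\leq B+\Ob(Q^{-1/2})$, and the first case is proved.

Now suppose that $M<2N$. If $q<M$, the result follows from Lemma~\ref{lem:sum}. So assume that $Q=q$, and take $J=[0,\min\{N,k^*\}]$. If $N<k^*$, then~\eqref{eqn:Delta} and the inequality $\sigma_N\geq N\delta_{N-1}$ give $\Delta_{N-1}\leq(M-2N+1)\delta_{N-1}\leq0$. By~\eqref{eqn:curvature},
\begin{equation}
\label{eqn:drop}
-\Delta_N\geq\delta_{N-1}\geq1/2.
\end{equation}
So $\Sigma(J)=\Sigma-\Ob(q^{-1/2})$ by Lemma~\ref{lem:F}, and this holds trivially if $N\geq k^*$. For $\bK\in J$ we have $\E[\bK-\bS]=O(1/q)$ by~\eqref{eqn:sigma}, so $H(\bK-\bS)=\Ob(q^{-1/2})$. The theorem follows from~\eqref{eqn:sandwich}.
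\end{proof}

If an error of a bounded number of bits is acceptable, a single rank is enough and the two cases merge.

\begin{corollary}
\label{cor:bounded}
For all $q$, $n$, $m$ and $t$ with $0<t<\min\{n,m\}$, the capacity of the AMMC is $\max_{0\leq k\leq k^*}(m-t-k)\sigma_k+\Ob(1)$.
\end{corollary}
\begin{proof}
When $M\geq2N$, use~\eqref{eqn:cF} and $\max_kc_k\leq B\leq\max_kc_k+\log2$. Let $M<2N$. By~\eqref{eqn:curvature}, $\Delta_{k-1}-\Delta_k\geq1/2$ for $k\leq N$. The proof of~\eqref{eqn:drop} is valid for every $q$, so $\Delta_k\leq-1/2$ for $k\geq N$. Hence $|\Delta_k|<1/4$ for at most one $k$, and Lemma~\ref{lem:F} gives $\Sigma=F^*+\Ob(1)$.
\end{proof}

\section{Expansions for a Fixed Field}
\label{sec:fixed_field}

In this section $q$ is fixed. Fix real numbers $\nu$, $\mu$ and $\tau$ with $0<\tau<\min\{\nu,\mu\}$, set $n=\lfloor\nu\ell\rfloor$, $m=\lfloor\mu\ell\rfloor$ and $t=\lfloor\tau\ell\rfloor$, and let $\ell\rightarrow\infty$. Implied constants may now depend on $q$, $\nu$, $\mu$ and $\tau$. We call a quantity \emph{negligible} if it is $O(q^{-\eta\ell})$ for some constant $\eta>0$.

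For an integer $j$, define
\[
p_j(i)=q^{-i(i-j)}\frac{\phi_\infty}{\phi_i\phi_{i-j}}\quad(i\geq\max\{0,j\}),\qquad u_j=\sum_ii\,p_j(i).
\]
The $p_j$ are the classical limiting distributions for the nullity of a large, nearly square, random matrix over $\Fq$. Put $d_j=u_j-u_{j-1}$ and
\[
w_j=j(n-t)-(m-n+j)u_j+\sum_ip_j(i)\log\phi_{i-j}.
\]

\begin{lemma}
\label{lem:limit}
Fix an integer $j$, and let $k=N-j$. Up to negligible errors, $\sigma_k=N-u_j$ and $\delta_k=d_j$, and
\[
H(\theta\pi_k+(1-\theta)\pi_{k-1})=H(\theta p_j+(1-\theta)p_{j+1})
\]
uniformly for $0\leq\theta\leq1$. If $\mu>\nu$, then $c_k=(m-n)(n-t)+w_j$ up to a negligible error. The sequence $d_j$ is strictly increasing, with limit $0$ as $j\rightarrow-\infty$ and limit $1$ as $j\rightarrow\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:intersection}(a), on the support of $\pi_k$ we have
\[
\pi_k(N-i)=p_j(i)\,\frac{\phi_k\phi_t\phi_{n-k}\phi_N}{\phi_\infty\phi_n\phi_{N-i}\phi_{t+j-i}}.
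\]
For $i\leq\frac12\min\{N,t\}$ every finite subscript grows linearly with $\ell$, so the fraction differs negligibly from $1$. For larger $i$, both $\pi_k(N-i)$ and $p_j(i)$ are $O(q^{-i(i-j)})$, so these terms contribute negligibly to means and entropies. This proves the statements on $\sigma_k$, $\delta_k$ and $H$. The formula for $c_k$ follows in the same way from~\eqref{eqn:cF}, where every subscript other than $k-s=i-j$ grows linearly. Letting $\ell\rightarrow\infty$ in Lemma~\ref{lem:sigma} gives $d_{j+1}-d_j\geq q^{-|j|}/16$, and $1-q^{-j}\leq d_j\leq1$ for $j\geq0$. For $j<0$ we have $0\leq d_j\leq u_j=O(q^j)$.
\end{proof}

\begin{theorem}
\label{thm:fixed_q}
Let $q$, $n$, $m$ and $t$ be as above. There is a constant $\eta>0$ such that the following statements hold.
\begin{itemize}
\item[(a)] Suppose that $\mu+\tau>2\nu$. Let $\alpha=(\nu-\tau)/(\mu-\nu)\in(0,1)$, and let $j$ be the integer with $d_j<\alpha\leq d_{j+1}$. Then
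\[
C=(m-n)(n-t)+w+O(q^{-\eta\ell}),
\]
where $w=w_j$ if $\alpha<d_{j+1}$, and where
\begin{align*}
w=\max_{0\leq\theta\leq1}\big\{&H(\theta p_j+(1-\theta)p_{j+1})\\
&+\theta(w_j-H(p_j))+(1-\theta)(w_{j+1}-H(p_{j+1}))\big\}
\end{align*}
if $\alpha=d_{j+1}$. In both cases $w=-\gamma\ell+O(1)$, where $\gamma=(\mu-\nu)u_j-(\nu-\tau)j>0$.
\item[(b)] Suppose that $\mu+\tau=2\nu$, and let $\lambda=Mq^{M/2-N}/(2(q-1))$. Then
\[
C=\frac{(m-t)^2}{4}+\log\sum_{x\in\mathbb{Z}+M/2}q^{-x^2-\lambda q^x}+O(\ell^{-1/2}).
\]
The middle term is $-(1+o(1))\log^2\ell$.
\item[(c)] Suppose that $\mu+\tau<2\nu$. Then
\[
C=\frac{(m-t)^2}{4}+\log\sum_{x\in\mathbb{Z}+M/2}q^{-x^2}+O(q^{-\eta\ell}).
\]
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:reduction}, $C-V$ is negligible.

For (a), Lemma~\ref{lem:limit} and~\eqref{eqn:Delta} give $\Delta_{N-i}=(\mu-\nu)(d_i-\alpha)\ell+O(1)$ for each fixed $i$. So $-\Delta_{N-j}$ and $\Delta_{N-j-2}$ are at least a positive multiple of $\ell$, and so is $\Delta_{N-j-1}$ if $\alpha<d_{j+1}$. By Lemmas~\ref{lem:union} and~\ref{lem:F}, $V$ differs negligibly from $B_{N-j-1}$, and from $c_{N-j}$ if $\alpha<d_{j+1}$. Lemma~\ref{lem:limit} converts these into the stated expressions. Clearly $w_j=-\gamma\ell+O(1)$, and $w_{j+1}=w_j+O(1)$ when $\alpha=d_{j+1}$. Finally, $\gamma>0$ because $u_j>\max\{0,j\}$ and $\mu-\nu>\nu-\tau>0$.

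For the other parts, write $k=M/2+x$, so that
\begin{equation}
\label{eqn:centred}
F_k=M^2/4-x^2-(M-k)(k-\sigma_k).
\end{equation}

In (b) we have $|M-2N|\leq1$, so Lemma~\ref{lem:sum} gives $C=\Sigma+O(\ell^{-1/2})$. Put $j=N-k=-x+O(1)$, and note that $\lambda q^x=Mq^{-j}/(2(q-1))$. Suppose first that $0.8\log\ell\leq j\leq2\log\ell$. Lemma~\ref{lem:intersection}(a) gives $\pi_k(k-1)=q^{-j}/(q-1)+O(q^{-2j})$ and $\sum_{a\geq2}a\,\pi_k(k-a)=O(q^{-2j})$. So $k-\sigma_k=q^{-j}/(q-1)+O(q^{-2j})$, and $c_k=F_k+O(q^{-j})$ by~\eqref{eqn:cF}. By~\eqref{eqn:centred},
\begin{equation}
\label{eqn:window}
c_k-M^2/4=-x^2-\lambda q^x+O(\ell^{-0.6})
\end{equation}
in this range. At $j=\lceil\log\ell\rceil$, both sides are $-\log^2\ell+O(\log\ell)$.

We check that the other values of $j$ may be ignored, in both sums. When $|j|>2\log\ell$, both $c_k-M^2/4$ and $-x^2-\lambda q^x$ are at most $-x^2+O(1)$. When $-2\log\ell\leq j<0.8\log\ell$, both are at most a negative multiple of $\ell^{0.2}$, since $k-\sigma_k$ is non-decreasing in $k$. So all these terms make up a proportion $O(1/\ell)$ of their sums, and~\eqref{eqn:window} gives the formula in (b). For fixed $\zeta>0$, the terms with $x\geq-(1-\zeta)\log\ell$ have $\lambda q^x$ at least a positive multiple of $\ell^\zeta$. So the logarithm of the series is at most $-(1-\zeta)^2\log^2\ell+O(1)$. The term $j=\lceil\log\ell\rceil$ gives the matching lower bound.

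In (c), choose $\zeta>0$ so small that $k$, $M-k$ and $N-k$ are all at least $\zeta\ell$ on the set $J=\{k:|x|\leq\zeta\ell\}$, for large $\ell$. For $k\in J$, $k-\sigma_k$ is negligible by~\eqref{eqn:sigma}. Hence so is $c_k-(M^2/4-x^2)$, by~\eqref{eqn:cF} and~\eqref{eqn:centred}, and so is $H(\bK-\bS)$ for any $\bK$ on $J$. For $k\notin J$ we have $c_k\leq M^2/4-x^2+O(1)$, so $\Sigma-\Sigma(J)$ is negligible. The result follows from~\eqref{eqn:sandwich}.
\end{proof}

For example, when $q=2$ we have $d_0\approx0.3897$ and $d_1\approx0.6103$. So for $0.39\leq\alpha\leq0.61$ the capacity in bits is
\[
(m-n)(n-t-u_0)-\beta+o(1),\qquad\text{where }u_0\approx0.850\text{ and }\beta\approx0.768.
\]

We end with the case of long packets. Here inputs of full rank are asymptotically optimal. The main term is the rate $(m-n-t)(n-t)$ that Montanari and Urbanke~\cite{MU} found for inputs with an identity header, and it is smaller than $C_{\mathrm{lead}}$ by $t(n-t)$.

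\begin{corollary}
\label{cor:long}
Fix $q$, $n$ and $t$ with $0<t<n$. There is a constant $\eta>0$ such that, as $m\rightarrow\infty$,
\[
C=(m-n-t)(n-t)+\log\frac{\phi_t^2\,\phi_{n-t}}{\phi_n^2}+O(q^{-\eta m}).
\]
\end{corollary}
\begin{proof}
For large $m$ we have $k^*=n$. The number $\delta_{n-1}$ is the probability that a random hyperplane of $\Fq^n$ contains a given subspace of dimension $t$, so it is a positive constant. Hence $\Delta_{n-1}$ grows linearly with $m$. Theorem~\ref{thm:reduction} and Lemmas~\ref{lem:union} and~\ref{lem:F} now give $C=c_n+O(q^{-\eta m})$. Since $\pi_n(N)=1$, the corollary follows from~\eqref{eqn:cF}.
\end{proof}

\end{document}
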